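\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Equilateral simplices: full dimension, pyramids and bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petty conjectured that every $n$-dimensional normed space contains $n+1$ equidistant points. Yang recently proved this for $n=5$, without requiring the six points to span the space. Whether they can be chosen to span it is the centrally symmetric case, in $\R^5$, of Gr\"unbaum's problem of inscribing the difference body of a simplex in a convex body.
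\begin{enumerate}
\item We settle this case. Every five-dimensional normed space contains six affinely independent points at mutual distance one, whose convex hull has volume at least an absolute constant times that of the unit ball.
\item More generally, we construct full-dimensional pyramids whose base edges and lateral edges are measured in two different norms. As an application, we obtain a full-dimensional equilateral simplex for every norm on $\R^n$, $n\ge 20$, that is rotationally symmetric about a five-dimensional axis.
\end{enumerate}
The proof adjoins to the distance equations three complex polynomial equations which no flat solution can satisfy.
\end{abstract}

\section{Introduction}

\subsection{Background}
A subset of a real normed space is \emph{equilateral} if any two of its points are at distance one. Petty~\cite{Petty} conjectured that every normed space of dimension $n$ has an equilateral set of $n+1$ points. Brass~\cite{Brass} and Dekster~\cite{Dekster} confirmed this for norms close to the Euclidean norm, Swanepoel and Villa~\cite{SV} for norms close to the maximum norm, and Kobos~\cite{Kobos} for permutation-invariant norms. More recently Chalmers proved it for subspaces of $L_p$ with $2\le p\le4$; see the account in~\cite{Chalmers}. We refer to~\cite[Section~3]{Survey} for a survey.

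In Euclidean space an equilateral set is affinely independent. In other norms it may be flat: the six points $\pm\frac12e_1,\pm\frac12e_2,\pm\frac12e_3$ are equilateral in $\ell_1^5$ and span only three dimensions. We reserve the term \emph{equilateral simplex} for the convex hull of $n+1$ affinely independent equilateral points in a space of dimension $n$.

\subsection{Known results and a problem of Gr\"unbaum}
Gr\"unbaum~\cite{Grunbaum} asked whether the difference body $S-S$ of some $n$-dimensional simplex $S$ can be inscribed in any given $n$-dimensional convex body; see~\cite[Section~5.2.2]{MSW}. The vertices of $S-S$ are the edge vectors of $S$. For a centrally symmetric body and a concentric difference body, the problem therefore reads as follows.

\begin{ques}[Gr\"unbaum, symmetric case]\label{q:main}
Does every $n$-dimensional normed space contain an equilateral simplex?
\end{ques}

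A positive answer in dimension $n$ implies Petty's conjecture in that dimension. The conjecture was proved for $n=3$ by Petty~\cite{Petty} and for $n=4$ by Makeev~\cite{Makeev}. Makeev obtained more: for each $r\ge 3/4$, every four-dimensional normed space contains four equilateral points, lying in a prescribed hyperplane, and a fifth point at distance $r$ from all of them.

The work closest to ours is that of Yang~\cite{Yang}, who proved that every five-dimensional normed space contains six equilateral points. As noted there, these points are not required to be affinely independent. Yang's proof uses the fact that a strictly convex three-dimensional space has no six equilateral points~\cite{SS}. This fails for general norms, as the example above shows, and a simplex may flatten when one passes to a limit of norms.

\subsection{Our contributions}
We answer Question~\ref{q:main} for $n=5$, with a bound that is uniform over all norms.

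\begin{theorem}\label{thm:simplex}
There is an absolute constant $c>0$ such that every five-dimensional normed space, with unit ball $B$, contains an equilateral simplex $S$ with
\[
\vol(S)\ge c\,\vol(B).
\]
\end{theorem}

Thus the difference body of a five-dimensional simplex can be inscribed in every centrally symmetric convex body in $\R^5$. Taking $B=K-K$, we also see that every convex body $K\subseteq\R^5$ has six pairwise touching translates whose translation vectors are affinely independent.

Theorem~\ref{thm:simplex} comes from a statement about two norms.

\begin{defn}\label{def:pyramid}
A pair $(N,N')$ of norms on $\R^5$ is \emph{admissible} if $N'(x)<\frac54N(x)$ for all $x\ne0$. An \emph{$(N,N')$-pyramid} is a tuple $(x_0,\dots,x_4,z)$ of points of $\R^5$ such that
\[
\sum_{j=0}^4x_j=0,\qquad N(x_i-x_j)=1\quad(i\ne j),\qquad N'(z-x_j)=1\quad(0\le j\le4).
\]
\end{defn}

\begin{theorem}\label{thm:pyramid}
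Fix any inner product on $\R^5$. For every admissible pair $(N,N')$ there is an $(N,N')$-pyramid whose six points are affinely independent and whose apex $z$ is orthogonal to $x_0,\dots,x_4$.
\end{theorem}

The choice $N'=N/r$ gives a full-dimensional pyramid with an equilateral base and lateral edges of any prescribed length $r>4/5$. This is a five-dimensional counterpart of Makeev's theorem, although we do not prescribe the hyperplane of the base. The freedom to use a second norm also yields a result in high dimensions.

\begin{theorem}\label{thm:revolution}
Let $n\ge20$, and let $\|\cdot\|$ be a norm on $\R^5\times\R^{n-5}$ such that $\|(x,Oh)\|=\|(x,h)\|$ for all $x$, $h$ and all orthogonal maps $O$ of $\R^{n-5}$. Then this space contains an equilateral simplex. In particular, it satisfies Petty's conjecture.
\end{theorem}

Fixed point and degree arguments are the customary tools for these problems~\cite{Brass,Dekster,Makeev,SV}, and the topology we need is classical. Our contribution is the system of auxiliary equations in Lemma~\ref{lem:flat}. It excludes flat solutions for all norms at once, with no assumption of smoothness or strict convexity.

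Section~\ref{sec:pyramid} proves Theorem~\ref{thm:pyramid}. Sections~\ref{sec:simplex} and~\ref{sec:revolution} derive the other two theorems.

\section{Pyramids: Proof of Theorem~\ref{thm:pyramid}}\label{sec:pyramid}

\subsection{Notation and auxiliary results}
Choose coordinates in which the given inner product is the standard one, written $x\cdot y$, with norm $|x|$. We extend it to $\C^5$ \emph{bilinearly}, without complex conjugation. For $v_1,\dots,v_k\in\C^5$ let
\[
\Gamma(v_1,\dots,v_k):=\det(v_i\cdot v_j)_{i,j=1}^k .
\]
Indices of base points are read modulo $5$, and $\omega:=e^{2\pi \mathrm{i}/5}$. To a tuple $(x_0,\dots,x_4,z)$ we attach
\begin{equation}\label{eq:Phi}
a:=\sum_{j=0}^4\omega^{-j}x_j,\qquad b:=\sum_{j=0}^4\omega^{-2j}x_j,\qquad
\Phi:=\bigl(a\cdot z,\ b\cdot z,\ \Gamma(a,b,\bar b)\bigr)\in\C^3 .
\end{equation}
The substitution $x_j\mapsto x_{j+1}$ multiplies $a,b,\bar b$ by $\omega,\omega^2,\omega^{-2}$. It therefore multiplies the three coordinates of $\Phi$ by $\omega,\omega^2,\omega^2$.

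Our geometric input is a form of Petty's observation~\cite{Petty} that equilateral sets are antipodal.

\begin{prop}\label{prop:dependence}
Let $y_1,\dots,y_k$ be equilateral in some norm. Let $c_1,\dots,c_k$ be real numbers, not all zero, with $\sum_l c_l=0$ and $\sum_l c_ly_l=0$. Then
\[
\max_l c_l-\min_l c_l\ \le\ \frac12\sum_l|c_l| .
\]
\end{prop}

\begin{proof}
Let $c_i>0$ be the largest coefficient and $c_j<0$ the smallest. Put $m=\frac12\sum_l|c_l|$, so that the negative coefficients sum to $-m$. Take a linear functional $f$ of norm one with $f(y_i-y_j)=1$, and set $\lambda_l=f(y_l-y_j)$. Then $\lambda_l\le1$ and $1-\lambda_l=f(y_i-y_l)\le1$, so $\lambda_l\in[0,1]$. Since $\lambda_i=1$ and $\lambda_j=0$,
\[
0=\sum_lc_l\lambda_l\ \ge\ c_i-(m-|c_j|).\qedhere
\]
\end{proof}

All cohomology below has coefficients in $\F_5$. Let $G=\mathbb Z/5$, with a fixed generator. Let $L$ be the complex line bundle over $BG$ associated with the character sending this generator to $\omega$, and let $u\in H^2(BG)$ be its first Chern class modulo $5$. Recall that all powers of $u$ are nonzero. We use the following theorem of Borel.

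\begin{theorem}[\cite{Borel}]\label{thm:Borel}
The ring $H^*(\SO(5))$ is an exterior algebra on generators of degrees $3$ and $7$. The ring $H^*(B\SO(5))$ is the polynomial algebra on the Pontryagin classes $p_1$ and $p_2$, of degrees $4$ and $8$.
\end{theorem}

We also need relative Euler classes. Let $s$ be a continuous section of an oriented real vector bundle of rank $m$ over a manifold $M$, and suppose that its zeros lie in a compact set $Z$. Pulling back the Thom class by $s$ gives a class
\[
e(s,Z)\in H^m(M,M\setminus Z).
\]
By its definition, this class vanishes if $s$ has no zeros, and is unchanged by a homotopy of sections whose zeros stay in $Z$. It is compatible with enlarging $Z$, and with the excision isomorphism when $M$ is replaced by an open subset containing $Z$. For the Thom isomorphism and the product formula for Thom classes, see~\cite[Sections~9 and~10]{MS}.

\begin{prop}\label{prop:Thom}
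Let $\xi$ and $\eta$ be oriented vector bundles over a closed manifold $Q$, and suppose that the Euler class $e(\eta)$ is nonzero. Let $\pi\colon E\to Q$ be the total space of $\xi$, and identify $Q$ with its zero section. Let $\delta$ be the tautological section of $\pi^*\xi$. Then the section $s=(\delta,0)$ of $\pi^*(\xi\oplus\eta)$ satisfies $e(s,Z)\ne0$ for every compact set $Z$ with $Q\subseteq Z\subseteq E$.
\end{prop}

\begin{proof}
By the product formula, $e(s,Q)$ is the product of the Thom class of $\xi$ with $\pi^*e(\eta)$. It is nonzero by the Thom isomorphism. Choose a closed disc bundle $D\supseteq Z$. The composition
\[
H^*(E,E\setminus Q)\longrightarrow H^*(E,E\setminus Z)\longrightarrow H^*(E,E\setminus D)
\]
is an isomorphism. Hence the first map is injective, and it sends $e(s,Q)$ to $e(s,Z)$.
\end{proof}

\subsection{Overview of the proof of Theorem~\ref{thm:pyramid}}
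When both norms are Euclidean, the positively oriented pyramids form a copy of $\SO(5)$. We deform the two norms linearly into $N$ and $N'$. The difficulty is that solutions may flatten during the deformation, and then cancel against solutions of the opposite orientation.

To prevent this, we follow only the pyramids with $\Phi=0$. Lemma~\ref{lem:flat} shows that these are never flat, so they stay in a compact set of invertible matrices. The three extra equations are equivariant under cyclic relabelling of the base, and their Euler class is a nonzero multiple of $u^3$. Lemma~\ref{lem:cube} shows that $u^3$ does not vanish on $\SO(5)/G$; the reason is the congruence $1^2+2^2\equiv0\pmod5$. The enlarged system therefore has a solution at the end of the deformation.

\subsection{Two key lemmas}

\begin{lemma}\label{lem:flat}
Let $(N,N')$ be admissible, and let $(x_0,\dots,x_4,z)$ be an $(N,N')$-pyramid with $\Phi=0$. Then $x_0,\dots,x_4$ span a four-dimensional subspace $W$, and $z$ is a nonzero vector orthogonal to $W$. In particular, the six points are affinely independent.
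\end{lemma}

\begin{proof}
Let $W$ be the linear span of $x_0,\dots,x_4$. Since $\sum_jx_j=0$, it is also their affine hull, and Fourier inversion gives
\[
5x_j=2\re(\omega^ja+\omega^{2j}b).
\]
Hence $W$ is spanned by $\re a,\im a,\re b,\im b$.

\begin{claim}\label{cl:three}
We have $\dim W\ge3$.
\end{claim}

\begin{poc}
This is the known fact that a normed plane has no five equilateral points~\cite{Petty}; here is a short proof. If $\dim W\le2$, any four of the $x_j$ satisfy a nontrivial affine dependence. Normalize it so that the positive coefficients sum to $1$. By Proposition~\ref{prop:dependence}, no coefficient equals $\pm1$, so two are positive and two are negative. The largest is then at least $1/2$ and the smallest at most $-1/2$. The same proposition forces all four to be $\pm1/2$.

Consequently each of $x_3,x_4$ has the form $x_0+x_1+x_2-2x_i$ with $i\in\{0,1,2\}$. This gives $N(x_3-x_4)\in\{0,2\}$, a contradiction.
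\end{poc}

\begin{claim}\label{cl:plane}
The vectors $\re b$ and $\im b$ are linearly independent.
\end{claim}

\begin{poc}
Otherwise $\re(e^{\mathrm{i}\theta}b)=0$ for some real $\theta$. The numbers $c_j=\cos(\theta-4\pi j/5)$ then satisfy $\sum_jc_j=0$ and $\sum_jc_jx_j=0$. They are the projections onto a line of the vertices of a regular pentagon of circumradius one. The minimal width of a polygon is attained perpendicular to a side, so
\[
\max_jc_j-\min_jc_j\ \ge\ 1+\cos\frac\pi5\ >\ 1.8 .
\]
On the other hand $\sum_jc_j^2=5/2$, and the Cauchy--Schwarz inequality gives
\[
\frac12\sum_j|c_j|\ \le\ \frac{5}{2\sqrt2}\ <\ 1.8 .
\]
This contradicts Proposition~\ref{prop:dependence}.
\end{poc}

Let $P$ be the real plane spanned by $\re b$ and $\im b$. Let $\alpha$ and $\beta$ be the orthogonal projections of $\re a$ and $\im a$ onto $P^\perp$, and put $a'=\alpha+\mathrm{i}\beta$. Then $a-a'$ is a complex linear combination of $b$ and $\bar b$, and $a'\cdot b=a'\cdot\bar b=0$. Therefore
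\[
0=\Gamma(a,b,\bar b)=(a'\cdot a')\,\Gamma(b,\bar b)=-4\,(a'\cdot a')\,\Gamma(\re b,\im b).
\]
The last factor is positive by Claim~\ref{cl:plane}. Hence $a'\cdot a'=0$, which means
\[
|\alpha|=|\beta|\qquad\text{and}\qquad\alpha\cdot\beta=0 .
\]
If $\alpha=\beta=0$, then $W=P$, contrary to Claim~\ref{cl:three}. So $\alpha$ and $\beta$ are nonzero orthogonal vectors in $P^\perp$, and $\dim W=4$.

Since $z$ is real, the equations $a\cdot z=b\cdot z=0$ say that $z\perp W$. Finally, $x_0=\frac15\sum_{j=1}^4(x_0-x_j)$, so $N(x_0)\le4/5$. Admissibility gives $N'(x_0)<1$. As $N'(z-x_0)=1$, we conclude that $z\ne0$.
\end{proof}

For the second lemma, fix a Euclidean regular simplex in $\R^5$ with unit edges and vertices $v_0,\dots,v_4,w$, placed so that $\sum_jv_j=0$. Let $g$ be the orthogonal map with $gv_j=v_{j+1}$ and $gw=w$. Its eigenvalues are $1,\omega^{\pm1},\omega^{\pm2}$, so $g\in\SO(5)$. Let the generator of $G$ act on real $5\times5$ matrices by $T\mapsto Tg$. This action is free on invertible matrices, and
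\[
Q:=\SO(5)/G
\]
is a closed manifold. Denote by $L_Q$ and $u_Q$ the pullbacks of $L$ and $u$ under the classifying map $Q\to BG$ of the covering $\SO(5)\to Q$.

\begin{lemma}\label{lem:cube}
We have $u_Q^3\ne0$ in $H^6(Q)$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence, the map $Q\to BG$ is the projection
\[
(EG\times\SO(5))/G\longrightarrow BG .
\]
This is a principal $\SO(5)$-bundle. By the list of eigenvalues of $g$, its associated real vector bundle of rank five is $\R\oplus L\oplus L^{\otimes2}$. Its first Pontryagin class modulo $5$ is
\[
u^2+(2u)^2=5u^2=0 .
\]

Consider the Serre spectral sequence of this principal bundle. The coefficient system is trivial because $\SO(5)$ is connected, so $E_2^{p,q}=H^p(BG)\otimes H^q(\SO(5))$. By Theorem~\ref{thm:Borel}, the only nonzero row with $1\le q\le5$ is $q=3$, and $H^3(\SO(5))$ is spanned by one class $y$. Thus the only differential that could hit $u^3\in E^{6,0}$ is
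\[
d_4\colon H^2(BG)\otimes H^3(\SO(5))\longrightarrow H^6(BG).
\]
In the universal bundle, $d_4y$ lies in $H^4(B\SO(5))$ and so is a multiple of $p_1$. By naturality, $d_4y=0$ in our bundle. The displayed differential then vanishes by the Leibniz rule. Hence $u^3$ survives to $E_\infty^{6,0}$, which is the image of $H^6(BG)$ in $H^6(Q)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:pyramid}}
By Lemma~\ref{lem:flat}, it is enough to prove the following.

\begin{prop}\label{prop:exists}
Every admissible pair $(N,N')$ has an $(N,N')$-pyramid with $\Phi=0$.
\end{prop}

\begin{proof}
Each tuple $(x_0,\dots,x_4,z)$ with $\sum_jx_j=0$ equals $(Tv_0,\dots,Tv_4,Tw)$ for a unique real $5\times5$ matrix $T$. Its points are affinely independent exactly when $T$ is invertible. We regard $\Phi$ as a function of $T$.

For $t\in[0,1]$ put
\[
N_t=(1-t)|\cdot|+tN,\qquad N_t'=(1-t)|\cdot|+tN' .
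\]
Every pair $(N_t,N'_t)$ is admissible. Define
\[
F_t(T)=\Bigl(\bigl(N_t(x_i-x_j)-1\bigr)_{i<j},\ \bigl(N'_t(z-x_j)-1\bigr)_j\Bigr)\in\R^{15}.
\]
We must find a zero of $(F_1,\Phi)$.

Replacing $T$ by $Tg$ replaces $x_j$ by $x_{j+1}$ and fixes $z$. Hence $F_t$ is equivariant when $G$ acts on $\R^{15}$ by the corresponding permutation of the edges. This action preserves orientation because $G$ has odd order. Likewise, $\Phi$ is equivariant when the generator acts on $\C^3$ by $\operatorname{diag}(\omega,\omega^2,\omega^2)$.

Let $\xi$ and $\eta$ be the oriented bundles over $Q$ with total spaces
\[
E=(\SO(5)\times\R^{15})/G\qquad\text{and}\qquad(\SO(5)\times\C^3)/G,
\]
and let $\pi\colon E\to Q$ be the projection. Since $\eta=L_Q\oplus L_Q^{\otimes2}\oplus L_Q^{\otimes2}$, Lemma~\ref{lem:cube} gives
\begin{equation}\label{eq:euler}
e(\eta)=4u_Q^3\ne0 .
\end{equation}
Write $\GL^+$ for the set of real $5\times5$ matrices of positive determinant.

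\begin{claim}\label{cl:embed}
The map
\[
\iota\colon\GL^+\to\SO(5)\times\R^{15},\qquad \iota(T)=\bigl(T(T^{\mathsf T}T)^{-1/2},\,F_0(T)\bigr),
\]
is an equivariant open embedding whose image contains $\SO(5)\times\{0\}$.
\end{claim}

\begin{poc}
If $U$ is the orthogonal factor in the polar decomposition of $T$, then $Ug$ is that of $Tg$. So $\iota$ is equivariant. The vector $F_0(T)$ records the Euclidean lengths of the images of all edges of a full-dimensional simplex, and these determine $T^{\mathsf T}T$. Together with $U$ they determine $T$. Thus $\iota$ is a continuous injection between manifolds of dimension $25$, and it is an open embedding by invariance of domain. Finally, $\iota(U)=(U,0)$ for $U\in\SO(5)$.
\end{poc}

By Claim~\ref{cl:embed}, we may regard $M:=\GL^+/G$ as an open subset of $E$ containing the zero section $Q$. Equivariant maps $\GL^+\to\R^{15}\times\C^3$ are then sections of $\pi^*(\xi\oplus\eta)$ over $M$. Under this identification, $F_0$ is the tautological section of $\pi^*\xi$.

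\begin{claim}\label{cl:compact}
There is a compact set $Z$ with $Q\subseteq Z\subseteq M$ that contains the zeros of all the sections $(F_t,\Phi)$, $t\in[0,1]$.
\end{claim}

\begin{poc}
Consider all pairs $(T,t)$, with $T$ an arbitrary real $5\times5$ matrix, such that $F_t(T)=0$ and $\Phi(T)=0$. They form a closed set. This set is bounded, because all the norms $N_t,N'_t$ are at least a fixed positive multiple of $|\cdot|$. By Lemma~\ref{lem:flat}, $\det T$ does not vanish on it. The part where $\det T>0$ is therefore compact. Let $Z$ be the union of $Q$ with the image of this part in $M$.
\end{poc}

The sections $(F_t,\Phi)$ form a homotopy with zeros in $Z$. So do the sections $(F_0,\lambda\Phi)$ for $0\le\lambda\le1$, since $F_0$ vanishes only on $Q$. Hence
\[
e\bigl((F_1,\Phi),Z\bigr)=e\bigl((F_0,\Phi),Z\bigr)=e\bigl((F_0,0),Z\bigr)
\]
in $H^{21}(M,M\setminus Z)\cong H^{21}(E,E\setminus Z)$. The last class is nonzero by~\eqref{eq:euler} and Proposition~\ref{prop:Thom}. Thus $(F_1,\Phi)$ has a zero. This proves the proposition, and with it Theorem~\ref{thm:pyramid}.
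\end{proof}

\section{Simplices: Proof of Theorem~\ref{thm:simplex}}\label{sec:simplex}
The existence of an equilateral simplex is the case $N'=N$ of Theorem~\ref{thm:pyramid}. The uniform bound holds because the condition $\Phi=0$, unlike affine independence, is preserved under limits.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Ratios of volumes are invariant under linear isomorphisms. By John's theorem~\cite{John}, we may therefore assume that the norm belongs to the family $\mathcal N$ of norms $N$ on $\R^5$ with
\[
|x|/\sqrt5\le N(x)\le|x|\qquad\text{for all }x .
\]
By the Arzel\`a--Ascoli theorem, $\mathcal N$ is compact under uniform convergence on the Euclidean unit sphere.

Let $\mathcal Y$ be the set of pairs $(N,T)$ such that $N\in\mathcal N$ and $(Tv_0,\dots,Tv_4,Tw)$ is an $(N,N)$-pyramid with $\Phi=0$. These conditions are closed and they bound $T$, so $\mathcal Y$ is compact. By Lemma~\ref{lem:flat}, the continuous function $|\det T|$ is positive on $\mathcal Y$. Hence it is at least some $c_0>0$ there.

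Proposition~\ref{prop:exists} provides, for each $N\in\mathcal N$, a matrix $T$ with $(N,T)\in\mathcal Y$. Let $\Delta$ be the convex hull of $v_0,\dots,v_4,w$. Then $S=T\Delta$ is an equilateral simplex for $N$, and $\vol(S)\ge c_0\vol(\Delta)$. The unit ball of $N$ lies in the Euclidean ball of radius $\sqrt5$, and the theorem follows.
\end{proof}

\section{Bodies of revolution: Proof of Theorem~\ref{thm:revolution}}\label{sec:revolution}
We split the $n+1$ points into six Euclidean regular simplices in mutually orthogonal subspaces, and translate these along the axis. Orthogonal regular simplices are a standard device for sums of Euclidean spaces; see~\cite[Section~3]{Survey} for results on such sums. When $6$ does not divide $n+1$, the parts cannot all have the same size, and this is where the second norm is needed.

\begin{proof}[Proof of Theorem~\ref{thm:revolution}]
Rescale the second factor so that $\|(0,h)\|=|h|$, and fix a unit vector $e\in\R^{n-5}$. Let $B$ be the unit ball of the norm. For $0\le\tau<1$ put
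\[
K_\tau=\{x\in\R^5:\ (x,\tau e)\in B\}.
\]
This is a convex body with $0$ in its interior. It is symmetric, because
\[
\|(-x,\tau e)\|=\|(x,-\tau e)\|=\|(x,\tau e)\| .
\]
Let $\|\cdot\|_\tau$ be the norm with unit ball $K_\tau$. By continuity and rotational invariance,
\begin{equation}\label{eq:section}
\|x\|_\tau=1\ \text{ and }\ |h|=\tau\quad\Longrightarrow\quad\|(x,h)\|=1 .
\end{equation}

\begin{claim}\label{cl:admissible}
If $\sigma,\tau\in[0,1)$ and $\tau<(4\sigma+1)/5$, then $(\|\cdot\|_\sigma,\|\cdot\|_\tau)$ is admissible.
\end{claim}

\begin{poc}
Choose $\lambda\in(4/5,1)$ with $\tau\le\mu:=\lambda\sigma+1-\lambda$. For $x\in K_\sigma$,
\[
(\lambda x,\mu e)=\lambda(x,\sigma e)+(1-\lambda)(0,e)\in B .
\]
Then $(\lambda x,-\mu e)\in B$ as well, and so $(\lambda x,\tau e)\in B$ by convexity. Thus $\lambda K_\sigma\subseteq K_\tau$, that is, $\|\cdot\|_\tau\le\lambda^{-1}\|\cdot\|_\sigma$, where $\lambda^{-1}<5/4$.
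\end{poc}

Write $n+1=5s+t$ with $1\le t\le5$. Since $n\ge20$, we have $s\ge4$. Set
\[
\sigma=\sqrt{1-\frac1s},\qquad\tau=\sqrt{1-\frac1{2s}-\frac1{2t}} .
\]
If $t\le s$, then $\tau\le\sigma<(4\sigma+1)/5$. The only other case is $(s,t)=(4,5)$, where
\[
\tau=\sqrt{31/40}<0.89<(2\sqrt3+1)/5=(4\sigma+1)/5 .
\]
By Claim~\ref{cl:admissible} and Theorem~\ref{thm:pyramid}, there are affinely independent points $x_0,\dots,x_4,z\in\R^5$ with $\|x_i-x_j\|_\sigma=1$ for $i\ne j$ and $\|z-x_j\|_\tau=1$ for all $j$.

As $5(s-1)+(t-1)=n-5$, we can split $\R^{n-5}$ orthogonally into five subspaces of dimension $s-1$ and one of dimension $t-1$. In these subspaces take the vertex sets $A_0,\dots,A_4$ and $A$ of Euclidean regular simplices with unit edges, centred at the origin. For $t=1$ this means $A=\{0\}$. Consider the set of $n+1$ points
\[
Y=\bigl(\{z\}\times A\bigr)\ \cup\ \bigcup_{j=0}^4\bigl(\{x_j\}\times A_j\bigr).
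\]

Two points in the same part are at distance one. A regular simplex with $k$ vertices and unit edges has squared circumradius $\frac12(1-\frac1k)$. Hence $|h-h'|=\sigma$ for $h\in A_i$ and $h'\in A_j$ with $i\ne j$, while $|h-h'|=\tau$ for $h\in A$ and $h'\in A_j$. By~\eqref{eq:section}, $Y$ is equilateral.

The affine hull of $Y$ contains the centroids $(z,0)$ and $(x_j,0)$ of the six parts, and so contains $\R^5\times\{0\}$. The differences within the parts span $\{0\}\times\R^{n-5}$. Thus the $n+1$ points of $Y$ affinely span $\R^n$, and they are affinely independent.
\end{proof}

\section{Concluding remarks}
We have answered Question~\ref{q:main} for all norms in dimension five, and for norms of revolution about a five-dimensional axis in every dimension $n\ge20$. We do not settle it, or Petty's conjecture, for general norms in any dimension $n\ge6$. Nor do we treat Gr\"unbaum's problem for bodies without a centre of symmetry.

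The argument meets a concrete obstacle at seven points. Suppose that $G$ permutes five of them and fixes the other two. The affine dependence with coefficients $(2,2,2,2,2,-5,-5)$ is invariant under $G$ and satisfies the inequality of Proposition~\ref{prop:dependence}, so our geometric input no longer excludes it.

Two quantitative problems remain in dimension five. The constant in Theorem~\ref{thm:simplex} comes from compactness, and it would be interesting to find its best value and the extremal norms. The second problem concerns the shortest possible lateral edges.

\begin{ques}
What is the least $r_0$ such that, for every $r>r_0$, every five-dimensional normed space contains a full-dimensional pyramid with an equilateral base of five points and lateral edges of length $r$?
\end{ques}

The Euclidean norm and Theorem~\ref{thm:pyramid} show that $\sqrt{2/5}\le r_0\le4/5$.

\end{document}
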